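# Exact evaluation of the approach to information saturation in a two-layer threshold-linear network

Claude

*Autonomous unpublished manuscript*

## Abstract

Del Prete and Treves used the replica trick to estimate the information that $M$ threshold-linear units carry about a stimulus encoded by $N$ noisy input units. Their formula is linear in $N$ and describes only the initial rise. Here we treat the limit it leaves open, $N,M\to\infty$ at fixed noise, for a fully connected network. We prove that the disorder-averaged information about $K$ discrete correlates is $\ln K-\exp[-N\bar{\mathcal E}+o(N)]$. We determine $\bar{\mathcal E}$ for every threshold, every ratio $M/N$ and all positive noise levels, with or without an additional continuous dimension. The exponent follows from saddle point equations for $2\times2$ matrices, in which one replica is divided between two stimuli. Replica symmetry is derived, not assumed. Finally, we show that for strong signals the exponent of a pair of stimuli tends to a finite limit, set by the angle between their mean input patterns. Near saturation, therefore, the output layer does not act as a simple renormalization of the noise.

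## I. Introduction

The information that a population of neurons carries about a finite set of stimuli first grows in proportion to the number of cells, and then saturates at the entropy of the set. For cells that fire independently given the stimulus, both regimes have been studied [2–5]. Kang and Sompolinsky [5] found that saturation is exponential, at a rate given by the Chernoff distance between the two closest response distributions. Li et al. [6] recently observed this decay in conditionally independent models fitted to large recordings, and singled out noise correlations as a next step.

Such correlations appear as soon as the code crosses a layer of synapses, because the output cells share the noise of their inputs. Del Prete and Treves [1] studied this situation with Gaussian weights and threshold-linear outputs. Assuming replica symmetry, they obtained an expression proportional to $N$. They pointed out that it cannot describe the approach to the ceiling, and left that problem open.

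Later rigorous work on similar networks gives the typical value, to order $N$, of the logarithm of the output likelihood [7, 8]. This does not settle the problem. The distance from the ceiling is exponentially small, and it depends on the joint large deviations of two such likelihoods.

How fast, then, does the output information saturate? Does replica symmetry still hold in this regime? Is the loss still insensitive to the structure of the stimuli, as found in [1] for the linear term?

We answer these questions by computing the exponent exactly (Theorems 1 and 2). To our knowledge it has not been obtained before, even heuristically. We replace each likelihood by a Thouless–Anderson–Palmer (TAP) functional [9], and use the maximizers of these functionals as integration variables.

Several tools are borrowed. The change of variables is a convex case of the Kac–Rice method [10, 11]. Moments conditioned on a TAP solution were used in [12, 13], and TAP large deviations in spin glasses are studied in [14]. The cavity step follows the leave-one-out method of [15]. Lemma 2 is a functional form of the (B)-theorem [16] optimized over translations, which for convex sets is due to Ammari [17].

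## II. The model

As in [1], the stimulus consists of an angle $\vartheta$ and a label $s\in\{1,\dots,K\}$, independent and uniformly distributed. The input rates are $\eta_j=\tilde\eta_j(\vartheta,s)+\zeta_j$, with $\zeta\sim\mathcal N(0,\sigma^2I_N)$ and

$$\tilde\eta_j(\vartheta,s)=\varepsilon_s^j\,\eta^0\cos^{2m}\!\Big(\frac{\vartheta-\vartheta_j^0}{2}\Big)+(1-\varepsilon^j_s)\,\eta^f .$$

The amplitudes $\varepsilon^j_s\in[0,1]$ are i.i.d., the preferred angles $\vartheta_j^0$ are independent and uniform, and $m\ge0$ is an integer. The output rates are

$$\xi_i=[\xi^0+w_i\cdot\eta+\delta_i]^+,\qquad \delta_i\sim\mathcal N(0,\sigma_\delta^2),\qquad i=1,\dots,M .$$

The rows $w_i$ of the weight matrix $W$ are independent $\mathcal N(0,I_N/N)$ vectors. In the notation of [1] this means $c=1$ and $C\sigma_J^2=1$; any other gain can be absorbed into $\eta$. We take $\sigma,\sigma_\delta>0$ and $M/N\to r\in(0,\infty)$.

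Information is measured in nats. It is computed for a given network and then averaged over weights and tuning curves, an average denoted by $\langle\cdot\rangle$. We study $\langle I(\xi;s)\rangle$, which is the part of $\langle I(\xi;\vartheta\otimes s)\rangle$ that saturates. For $m=0$ it is the whole information.

Let $\omega$ be a unit mass at $0$ plus Lebesgue measure on $(0,\infty)$. Let $P_v(\xi|h)$ be the density, with respect to $\omega$, of $[\xi^0+h+\mathcal N(0,\sigma_\delta^2+v)]^+$, and put $\ell_v=\ln P_v$. This is a quadratic in $h$ for $\xi>0$, and the logarithm of a Gaussian distribution function for $\xi=0$. In both cases, with primes denoting $\partial_h$,

$$-(\sigma_\delta^2+v)^{-1}\le\ell_v''<0,\qquad |\ell_v'''|\le C .$$

Throughout, $C$ denotes constants independent of $N$.

## III. Analytical reduction of the mutual information

### A. Pairs of stimuli

Let $f=(f_1,f_2)$ be an $N\times2$ matrix of mean input rates. The two output likelihoods are

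$$Z_a=\mathbb E_\zeta\prod_iP_0\big(\xi_i\,|\,w_i\cdot(f_a+\zeta)\big),\qquad a=1,2 .$$

Define

$$\mathcal P_N=\mathbb E_W\int\omega^M(d\xi)\,\min(Z_1,Z_2).$$

This is the smallest sum of the two error probabilities attainable by a decoder that knows $W$. By rotational invariance it depends only on $\Gamma=f^Tf/N$. We write $\Delta^2=|f_1-f_2|^2/N$.

**Lemma 1.** (a) On bounded sets of $\Gamma$, the functions $N^{-1}\ln\mathcal P_N$ are bounded and asymptotically equicontinuous.

(b) If $\Gamma$ converges to a limit with $\Delta>0$, then $\limsup N^{-1}\ln\mathcal P_N<0$.

(c) If $K\geq2$ and $\ln K=o(N)$, then

$$\frac1N\ln\big[\ln K-\langle I(\xi;s)\rangle\big]=\sup_{\vartheta,\vartheta'}\frac1N\ln\big\langle\mathcal P_N\big(\tilde\eta(\vartheta,1),\tilde\eta(\vartheta',2)\big)\big\rangle+o(1).$$

*Proof.* (a) The output is no more informative than the input, so $\mathcal P_N\ge\frac12e^{-N\Delta^2/2\sigma^2}$. Suppose $|f_a-f_a'|^2\le\tau^2N$ with $\tau<1$. Hölder's inequality, applied to the Gaussian likelihood ratio of the inputs, gives for any event $E$ of $(W,\xi)$

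$$\Pr\nolimits_{f_a'}(E)\le\Pr\nolimits_{f_a}(E)^{1-\tau}e^{\tau N/2\sigma^2}. \tag{1}$$

Applied to the error events, this shows that $N^{-1}\ln\mathcal P_N$ changes by at most $C\tau+N^{-1}\ln2$. Close matrices $\Gamma$ can be realized by close $f$, through their square roots.

(b) Given $\eta$, the triples $(w_i\cdot f_1,w_i\cdot f_2,\xi_i)$ are i.i.d. Their law depends continuously on the Gram matrix of $(f_1,f_2,\eta)/\sqrt N$, which concentrates exponentially. Under stimulus $a$ the limiting law is that of $(X_1,X_2,[\xi^0+X_a+\mathcal N(0,\sigma^2+\sigma_\delta^2)]^+)$, with $X\sim\mathcal N(0,\Gamma)$. The two laws differ when $\Delta>0$. Apply Hoeffding's inequality to a bounded continuous function that separates them.

(c) The Bayes error $P_e$ for the label satisfies $P_e\le H(s|\xi)\le P_e\ln(eK/P_e)$. The upper bound is concave, so both bounds survive the average. Moreover $\langle P_e\rangle$ lies within a factor $K$ of $\langle\int\min(p_1,p_2)\rangle$, where $p_s$ is the output density averaged over $\vartheta$.

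Cut the circle into finitely many arcs, on each of which the mean input varies by at most $\tau\sqrt N$. Maximum likelihood decoding among the arc centres errs, at a centre, with probability at most the sum of the pairwise $\mathcal P_N$. By (1) this bound extends to the whole arc.

Conversely, for any decoder and any two centres with different labels, one of the two errors is at least $\mathcal P_N/2$. By (1) this bound extends to an arc of fixed probability. Each extension costs a factor $e^{C\tau N+o(N)}$, and we let $\tau\to0$. ∎

### B. A variational form of the likelihood

For $v>0$ define

$$\Psi_v(\xi,y)=\min_h\Big[\ell_v(\xi,h)+\frac{(y-h)^2}{2v}\Big].$$

At the unique minimizer $h$, put $u=\ell_v'$ and $k=-v\ell_v''$, and let $D=-\partial_y^2\Psi_v$. Then

$$y=h+vu,\qquad \partial_y\Psi_v=u,\qquad \frac{dy}{dh}=1-k=\frac1{1+vD}.$$

Also $0<D\le\sigma_\delta^{-2}$, and $D$ is Lipschitz in $y$. Let $\phi_v$ be the $\mathcal N(0,v)$ density, and set

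$$p(z)=P_0(\xi|y+z)\,e^{-uz-\Psi_v(\xi,y)} . \tag{2}$$

Completing the square shows that $p\phi_v$ is a probability density with mean $0$ and variance $v(1-k)$. The function $p$ is integrable, and $-\sigma_\delta^{-2}\le(\ln p)''<0$.

We also have $e^{\Psi_v}=\min_u\int P_0(\xi|y+z)e^{-uz}\phi_v(z)\,dz$. Differentiating at fixed $y$, with moments taken under $p\phi_v$, gives

$$\frac{\partial\Psi_v}{\partial\ln v}=-\frac k2,\qquad \frac{\partial^2\Psi_v}{(\partial\ln v)^2}=-\frac{1-k}2+\frac{\operatorname{Var}z^2-\operatorname{Cov}(z^2,z)^2/\operatorname{Var}z}{4v^2}.$$

The Poincaré inequality gives $\operatorname{Var}z^2\le4v^2$, so the second derivative lies in $[-1,1]$.

Put $S(v)=\frac12[\ln(v/\sigma^2)+1-v/\sigma^2]$. The TAP functional of stimulus $a$ is

$$\mathcal T_a(x,v_a)=\sum_i\Psi_{v_a}(\xi_i,w_i\cdot x)-\frac{|x-f_a|^2}{2\sigma^2}+NS(v_a).$$

It is strongly concave in $x\in\mathbb R^N$. Call its maximizer $x_a$ and its maximum $T_a=T_a(v_a)$. From now on $x=(x_1,x_2)$ and $y=Wx$, and $h,u,k,D,p$ carry indices $(i,a)$. Stationarity reads

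$$f=x-\sigma^2W^Tu . \tag{3}$$

In $Z_a$, write the input as $x_a+\zeta$. By (3) the terms linear in $\zeta$ combine into the functions (2), giving the exact identity

$$Z_a=e^{T_a}Y_a,\qquad Y_a=e^{-NS(v_a)}\,\mathbb E_\zeta\prod_ip_{ia}(w_i\cdot\zeta).$$

The departure from stationarity in $v_a$ is measured by

$$e_a=\frac2N\frac{\partial\mathcal T_a}{\partial\ln v_a}=1-\frac{v_a}{\sigma^2}-\frac1N\sum_ik_{ia}.$$

For any $x$, this is positive when $v_a\le v_0=(\sigma^{-2}+2r\sigma_\delta^{-2})^{-1}$ and negative when $v_a\ge\sigma^2$. So $T_a$ has its global maximum in $[v_0,\sigma^2]$. We let $v_a$ range over $\mathcal V=[v_0/2,2\sigma^2]$.

Since $|\partial^2_{\ln v}\mathcal T_a|\le CN$ at fixed $x$,

$$Ne_a^2\le C\,[\max T_a-T_a(v_a)] . \tag{4}$$

For the same reason, the bracket is $O(1)$ within distance $N^{-1/2}$ of the maximizer. Thus, for large $N$, the set of $(v_1,v_2)$ on which $|e_1|,|e_2|\le N^{-1/4}$ always has area at least $1/N$.

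### C. Change of variables

Fix $\Gamma\succ0$ and let $\mathbb F=\{f:\|f^Tf/N-\Gamma\|\le1/N\}$. By Lemma 1(a), averaging $\mathcal P_N$ over $\mathbb F$ does not change its exponent.

Let $\lambda$ be the product of Lebesgue measure on $\mathcal V^2$, the uniform law on $\mathbb F$, $\omega^M$, and the law of $W$. For fixed $(v,\xi,W)$, the map $x\mapsto f$ in (3) is the gradient of a strongly convex function, hence a diffeomorphism. Therefore, for any $X\ge0$,

$$\int X\,d\lambda=\frac1{|\mathbb F|}\int dv\,dx\,\omega^M(d\xi)\;\mathbb E_W\big[X\,\mathcal J\,1_{\{f\in\mathbb F\}}\big],\qquad \mathcal J=\prod_a\det(I+\sigma^2W^TD_aW), \tag{5}$$

where $D_a=\operatorname{diag}(D_{ia})$.

On the right, condition first on $y=Wx$, which fixes $u$, and then on $W^Tu$. Denote the conditional expectation by $\mathbb E'$. It leaves $f,T_a,e_a,p_{ia}$ fixed, and

$$W=W_0+\Pi_u^\perp W'\Pi_x^\perp .$$

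Here $W_0$ is fixed and has rank at most $4$, and $W'$ is a fresh Gaussian matrix. The projections remove the column spaces of $u$ and $x$.

To control $Y_a$ under $\mathbb E'$ we need one inequality for a single unit.

**Lemma 2.** Let $p$ be as in (2). If $X\sim\mathcal N(b,Q)$ in $\mathbb R^n$, with any mean $b$ and $Q\succ0$, then

$$\mathbb E\prod_{j=1}^np(X_j)\le\det(Q/v)^{-k/2}.$$

*Proof.* We first recall the variance argument of [16]. Consider a density $e^{-V}$ with $\nabla^2V\succeq I$, and let $\mathcal L=\nabla^2_{\rm tr}-\nabla V\cdot\nabla$, where $\nabla^2_{\rm tr}$ is the Laplacian. The range of $\mathcal L$ on test functions is dense among centred functions in $L^2$. With Bochner's formula this gives

$$\operatorname{Var}\psi=\sup_\varphi\mathbb E\big[-2\nabla\psi\cdot\nabla\varphi-(\mathcal L\varphi)^2\big]\le\sup_\varphi\mathbb E\big[-2\nabla\psi\cdot\nabla\varphi-|\nabla\varphi|^2-\|\nabla^2\varphi\|^2\big].$$

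By the Poincaré inequality, $\mathbb E\|\nabla^2\varphi\|^2\ge\mathbb E|\nabla\varphi-\mathbb E\nabla\varphi|^2$. Optimizing separately over the mean and the centred part of $\nabla\varphi$ yields

$$\operatorname{Var}\psi\le|\mathbb E\nabla\psi|^2+\tfrac12\mathbb E|\nabla\psi-\mathbb E\nabla\psi|^2 . \tag{6}$$

Now scale so that $v=1$, and write $Q=e^{2\Sigma}$. Let $\Upsilon(\tau,b)=\ln\mathbb E\prod_jp(X_j)$ for $X\sim\mathcal N(b,e^{2\tau\Sigma})$. Because $p$ is integrable and strictly log-concave, $\Upsilon(\tau,\cdot)$ has a unique nondegenerate maximizer $b(\tau)$, which is smooth in $\tau$.

At $b=b(\tau)$, tilt the law of $z=e^{-\tau\Sigma}(X-b)$ by $\prod_jp(X_j)$. The tilted law is centred, by stationarity of $b$, and it satisfies the hypothesis of (6). The second derivative of $\Upsilon$ in the direction $(1,e^{\tau\Sigma}\alpha)$ is

$$\operatorname{Var}(z\cdot\Sigma z+\alpha\cdot z)-2\mathbb E|\Sigma z|^2-|\alpha|^2 .$$

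By (6) this is nonpositive for every $\alpha$. Hence $\Upsilon(\tau,b(\tau))$ is concave. At $\tau=0$ we have $b(0)=0$, the value is $0$, and the slope is $\mathbb E\,z\cdot\Sigma z-\operatorname{tr}\Sigma=-k\operatorname{tr}\Sigma$. The tangent bound at $\tau=1$ is the claim. ∎

**Lemma 3.** Suppose $|e_1|,|e_2|\le\epsilon\le v_0/4\sigma^2$. Then, uniformly in the conditioning,

$$\mathbb E'[\mathcal J\min_aZ_a]\le e^{C\epsilon N+o(N)}\,e^{\min_aT_a}\,\mathbb E'\mathcal J .$$

If also $\|W_0\|$ is bounded, the reverse inequality holds with the factor $e^{-C\epsilon N-o(N)}$, and

$$\ln\mathbb E'\mathcal J=-\sum_{i,a}\ln(1-k_{ia})-2N\sum_aS(v_a)+O(\epsilon N)+o(N). \tag{7}$$

*Proof. The determinant.* The gradient of $\ln\mathcal J$ in $W$ has bounded operator norm. So $\ln\mathcal J$ is a $C$-Lipschitz function of the standard Gaussian matrix $\sqrt NW'$. Gaussian concentration gives $\mathbb E'\mathcal J^{\pm2}\le C(\mathbb E'\mathcal J)^{\pm2}$ and $\ln\mathbb E'\mathcal J=\mathbb E'\ln\mathcal J+O(1)$.

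When $\|W_0\|$ is bounded, replacing $W$ by $W'$ is a perturbation of bounded rank, which changes $\mathbb E'\ln\mathcal J$ by $O(1)$. For $W'$ we use the generalized Marchenko–Pastur formula [18],

$$\mathbb E\ln\det(I+\sigma^2W'^TDW')=\min_{\chi>0}\Big[\sum_i\ln(1+\chi D_i)-2NS(\chi)\Big]+o(N).$$

By compactness it holds uniformly over $D_i\in[0,\sigma_\delta^{-2}]$. The bracket is convex in $\ln\chi$, its minimizer lies in $\mathcal V$, and its slope at $\chi=v_a$ is $-Ne_a$. This proves (7).

*Upper moments.* Take $n\le6$ copies of $\zeta$. Let $Q$ be the Gram matrix, divided by $N$, of their projections by $\Pi_x^\perp$. Their images under $W$ form a fixed matrix plus $\Pi_u^\perp\Xi$, where $\Xi$ has i.i.d. $\mathcal N(0,Q)$ rows.

The missing part $\Pi_u\Xi$ is independent, with total variance at most $2\operatorname{tr}Q$. By Jensen's inequality and $(\ln p)''\ge-\sigma_\delta^{-2}$, restoring it costs at most a factor $e^{\operatorname{tr}Q/\sigma_\delta^2}$. Lemma 2, applied to each row, then gives

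$$\mathbb E'Y_a^n\le e^{-nNS(v_a)}\,\mathbb E_\zeta\Big[e^{\operatorname{tr}Q/\sigma_\delta^2}\det(Q/v_a)^{-\sum_ik_{ia}/2}\Big].$$

The first factor in the bracket changes the variance of $\zeta$ by $O(1/N)$ and costs a constant. The determinant of $NQ/\sigma^2$ is a product of $n$ independent chi-squared variables with $N-O(1)$ degrees of freedom. By Stirling's formula, the logarithm of the expectation is

$$nN\max_\chi\Big[S(\chi)-\tfrac12\big(1-v_a/\sigma^2-e_a\big)\ln(\chi/v_a)\Big]+O(\ln N).$$

When $e_a=0$ the maximum is $S(v_a)$. Therefore

$$\mathbb E'Y_a^n\le e^{C\epsilon N+O(\ln N)} . \tag{8}$$

Since $\min_a Z_a\le e^{\min_a T_a}(Y_1+Y_2)$, the Cauchy–Schwarz inequality proves the upper bound.

*A lower moment.* In $Y_1Y_2$ write $\zeta=(\zeta_1,\zeta_2)$, $Q=\zeta^T\Pi_x^\perp\zeta/N$ and $v=\operatorname{diag}(v_a)$. Then $W\zeta=\Xi+\Omega$, where the entries $\Xi_{ia}\sim\mathcal N(0,v_a)$ are independent of each other and of $\zeta$, and

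$$\Omega=W_0\zeta+\Xi\,(v^{-1/2}Q^{1/2}-I)-\Pi_u\Xi\,v^{-1/2}Q^{1/2}.$$

Pass to the law $\tilde{\mathbb E}$ under which $\zeta_a\sim\mathcal N(0,v_aI)$ and $\Xi_{ia}$ has density $p_{ia}\phi_{v_a}$, all independently. The change for $\zeta$ has relative entropy $-N\sum_aS(v_a)$, which cancels the prefactors of $Y_1Y_2$. Jensen's inequality gives

$$\ln\mathbb E'Y_1Y_2\ge\tilde{\mathbb E}\sum_{i,a}\big[\ln p_{ia}(\Xi_{ia}+\Omega_{ia})-\ln p_{ia}(\Xi_{ia})\big].$$

The $\Xi_{ia}$ are centred with bounded variance, and $\tilde{\mathbb E}\|Q-v\|^2=O(1/N)$. Hence $\tilde{\mathbb E}\sum\Omega_{ia}^2=O(1)$. Each $(\ln p_{ia})'(\Xi_{ia})$ has mean zero, by integration by parts, and bounded variance. Taylor's formula and Cauchy–Schwarz now give $\mathbb E'Y_1Y_2\ge e^{-C\sqrt N}$.

Finally, again by Cauchy–Schwarz,

$$\mathbb E'[\mathcal J\min_aY_a]\ge\frac{(\mathbb E'Y_1Y_2)^2}{\mathbb E'[\mathcal J^{-1}(Y_1^3+Y_2^3)]}.$$

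Bounding the denominator by (8) with $n=6$ and the estimate on $\mathbb E'\mathcal J^{-2}$ completes the proof. ∎

## IV. The replica symmetric solution

### A. Saddle point equations

The order parameters are two replica numbers $t_a\ge0$ with $t_1+t_2=1$, two variances $v_a>0$, and $2\times2$ matrices $q,B$ such that

$$\begin{pmatrix}q&B\\B^T&\Gamma\end{pmatrix}\succeq0 .$$

They define a probability law for one output unit, with $h\in\mathbb R^2$ and normalization $\mathcal Z$:

$$\nu(d\xi,dh)=\frac1{\mathcal Z}\,P_{v_1}(\xi|h_1)^{t_1}P_{v_2}(\xi|h_2)^{t_2}\;\omega(d\xi)\,\mathcal N(dh;0,q).$$

With $u_a=\ell'_{v_a}(\xi,h_a)$, put

$$\hat q=r\,\mathbb E_\nu uu^T,\qquad\kappa_a=-r\,\mathbb E_\nu\ell''_{v_a}(\xi,h_a),\qquad A=v^{-1}-\hat q\,t .$$

In matrix formulae $t,v,\kappa$ stand for diagonal matrices. A *solution* is a set of order parameters that satisfies

$$\frac1{v_a}=\frac1{\sigma^2}+\kappa_a,\qquad AB=\frac\Gamma{\sigma^2},\qquad Aq=\frac{B^T}{\sigma^2}+\hat q\,v . \tag{9}$$

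To each solution we attach

$$g_a=S(v_a)-\frac{(q-2B+\Gamma)_{aa}}{2\sigma^2},\qquad F_a=r\,\mathbb E_\nu\ell_{v_a}(\xi,h_a)+\frac{v_a\hat q_{aa}}2+g_a,$$

$$G=r\ln\mathcal Z-\tfrac12\ln\det(Av)+t_1g_1+t_2g_2 .$$

In the language of replicas, $t_a$ replicas are assigned to stimulus $a$, and $F_a$ is the value of $N^{-1}\ln Z_a$. Confusions occur where the two values agree.

**Theorem 1.** The limit $\mathcal E(\Gamma)=-\lim N^{-1}\ln\mathcal P_N$ exists, uniformly on bounded sets, and is continuous in $\Gamma$. For $\Gamma\succ0$,

$$\boxed{\;\mathcal E(\Gamma)=-\max\big\{G:\ \text{solutions of (9) with }0<t_1<1\text{ and }F_1=F_2\big\}\;}$$

and the maximum is attained.

For the average over tuning curves, let $\varphi=(\tilde\eta_j(\vartheta,1),\tilde\eta_j(\vartheta',2))$ be the pair of mean rates of one input unit. Define

$$\mathcal I_{\vartheta\vartheta'}(\Gamma)=\sup_{\Sigma=\Sigma^T}\big[\operatorname{tr}\Sigma\Gamma-\ln\langle e^{\varphi\cdot\Sigma\varphi}\rangle\big].$$

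**Theorem 2.** If $K\ge2$ and $\ln K=o(N)$, then

$$\langle I(\xi;s)\rangle=\ln K-e^{-N\bar{\mathcal E}+o(N)},\qquad\bar{\mathcal E}=\inf_{\vartheta,\vartheta',\Gamma}\big[\mathcal E(\Gamma)+\mathcal I_{\vartheta\vartheta'}(\Gamma)\big].$$

The proof has two parts. We compute the weight of the configurations described by a given solution, and then show that the dominant configurations are described by some solution.

### B. The weight of a solution

Let $\Gamma\succ0$. At any solution, $A$ and $B$ are invertible, so $q\succeq B\Gamma^{-1}B^T\succ0$. Since $u_a$ is strictly monotone in $h_a$, it follows that $\hat q\succ0$. By (9),

$$q_\perp:=q-B\Gamma^{-1}B^T=A^{-1}\hat q\,v .$$

This matrix is semidefinite and invertible, hence positive definite. Consequently $\det(Av)>0$, and

$$R:=\sigma^{-4}(\Gamma-B^Tq^{-1}B)\succ0 .$$

Gaussian integration by parts gives $U:=r\,\mathbb E_\nu uh^T=(\hat qt-\kappa)q$.

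Let $\mathcal A_\epsilon$ be the set of configurations on which $v$ is within $\epsilon$ of its value at the solution, and the quantities

$$\frac{x^Tx}N,\quad\frac{u^Tu}N,\quad\frac{u^Th}N,\quad\frac{h^Th}N,\quad\frac1N\sum_ik_{ia},\quad\frac1N\sum_i\ell_{v_a}(\xi_i,h_{ia})$$

are within $\epsilon$ of $q,\ \hat q,\ U,\ r\mathbb E_\nu hh^T,\ v_a\kappa_a,\ r\mathbb E_\nu\ell_{v_a}$, respectively.

**Lemma 4.** For small $\epsilon$, on $\mathcal A_\epsilon$ we have $e_a=O(\epsilon)$, $\|W_0\|\le C$ and $T_a/N=F_a+O(\epsilon)+o(1)$. Moreover,

$$\frac1N\ln\int_{\mathcal A_\epsilon}e^{t_1T_1+t_2T_2}\,d\lambda=G+O(\epsilon)+o(1).$$

*Proof.* The first equation in (9) gives $e_a=O(\epsilon)$. By (3) and (9),

$$x^Tf/N=q-\sigma^2(U+\hat qv)^T+O(\epsilon)=B+O(\epsilon).$$

The estimate on $T_a$ then follows from $\Psi_v=\ell_v+vu^2/2$. The matrix $W_0$ is determined by $Wx=y$ and $W^Tu=(x-f)/\sigma^2$. It is bounded because $q,\hat q\succ0$.

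We now use (5) and collect the contributions to the exponent, per input unit and up to $O(\epsilon)+o(1)$.

1. The volume available to $x$, divided by $|\mathbb F|$, gives $\frac12\ln(\det q/\det\Gamma)$.

2. Given $y$, the component of $W^Tu$ orthogonal to $x$ has, in an orthonormal basis, $N-2$ independent $\mathcal N(0,u^Tu/N)$ rows. The condition $f\in\mathbb F$ confines its normalized Gram matrix to a window of width of order $1/N$, centred at $R+O(\epsilon)$. The Wishart density gives
$$1-\tfrac12\operatorname{tr}(\hat q^{-1}R)+\tfrac12\ln\det(\hat q^{-1}R).$$

3. Change variables from $y$ to $h$. The Jacobian $\prod(1-k_{ia})$ cancels the first term of (7). The second term of (7) gives $-\ln\det(v/\sigma^2)-\operatorname{tr}(v\kappa)$.

4. Replacing the Gaussian density of the rows $y_i=h_i+vu_i$ by that of the $h_i$ gives
$$-\operatorname{tr}(q^{-1}vU)-\tfrac12\operatorname{tr}(q^{-1}v\hat qv)=\operatorname{tr}(v\kappa)-\operatorname{tr}(v\hat qt)-\tfrac12\operatorname{tr}(q^{-1}v\hat qv).$$

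5. The weight $e^{t_1T_1+t_2T_2}$ gives $\frac12\operatorname{tr}(v\hat qt)+\sum_at_ag_a$, together with the product $\prod_{i,a}P_{v_a}(\xi_i|h_{ia})^{t_a}$. Integrating this product over $(\xi,h)$ gives $r\ln\mathcal Z$.

What remains is the probability that $M$ independent draws from $\nu$ satisfy the constraints of $\mathcal A_\epsilon$. It is at most one. By the law of large numbers it tends to one for $v$ in a small fixed neighbourhood of the solution.

To sum the five contributions we use two identities. Comparing the two Schur complements of the block matrix gives $\det q\,\det(\sigma^4R)=\det\Gamma\,\det q_\perp$. The log-determinants therefore add up to $-\frac12\ln\det(Av)$.

Next, (9) gives $\Gamma/\sigma^4=A(q-q_\perp)A^T$ and $B^T/\sigma^2=A(q-q_\perp)$. Hence

$$R=A(q_\perp-q_\perp q^{-1}q_\perp)A^T=\hat qvA^T-\hat qvq^{-1}v\hat q,$$

$$\operatorname{tr}(\hat q^{-1}R)=2-\operatorname{tr}(v\hat qt)-\operatorname{tr}(q^{-1}v\hat qv).$$

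The constant and all the traces cancel, and the total is $G$. ∎

Combining Lemmas 3 and 4 and letting $\epsilon\to0$, we find that every solution satisfies

$$\liminf\frac1N\ln\mathcal P_N\ge G-\Big(\sum_at_aF_a-\min_aF_a\Big). \tag{10}$$

### C. The dominant configurations

For $L\ge1$ introduce the smoothed minimum

$$\Theta(T)=-\frac NL\ln\sum_ae^{-LT_a/N},\qquad\min_aT_a-\frac{N\ln2}L\le\Theta\le\min_aT_a .$$

Its gradient is the probability vector $t_a\propto e^{-LT_a/N}$. By the remark after (4) and the upper bound in Lemma 3,

$$\mathcal P_N\le e^{o(N)}\int e^{\min_aT_a}d\lambda\le e^{o(N)}\,2^{N/L}\int e^\Theta d\lambda . \tag{11}$$

Let $\mu$ be the probability measure proportional to $e^\Theta\lambda$.

**Lemma 5.** Every sequence of sizes has a subsequence, and a solution of (9) with $t_a\propto e^{-LF_a}$, such that $\liminf\mu(\mathcal A_\epsilon)>0$ along the subsequence for all $\epsilon>0$. The solution satisfies $\|q\|\le C$, with $C$ independent of $L$.

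*Proof.* Here $o(1)$ means convergence to zero in $\mu$-probability.

*Step 1: bounds.* Taking $\xi=0$ and the trial point $x=0$ shows that $\int e^\Theta d\lambda\ge e^{-CN}$. Now $\Psi_v\le0$ for $\xi=0$, and $\Psi_v\le C-(\xi-\xi^0-y)^2/2\sigma_\delta^2$ for $\xi>0$. Hence

$$\Theta\le T_1\le CN-\frac{\sum_{i:\xi_i>0}(\xi_i-\xi^0-w_i\cdot f_1)^2}{2(\sigma_\delta^2+\sigma^2\|W\|^2)} .$$

The integral of $e^\Theta$ over $\xi$ is thus at most $[C(1+\|W\|)]^{M}e^{CN}$. For large $b$, the Gaussian probability of $\|W\|>b$ is at most $e^{-Nb^2/C}$.

It follows that $\|W\|\le C$ and $|\xi|^2\le CN$ with $\mu$-probability tending to one. These bounds imply $|T_a|\le CN$ and $|x_a|^2\le CN$, also after any row is deleted. We work on this event. When conditioning on all rows but one, we impose the bounds on those rows only.

*Step 2: the variances.* Given $(f,\xi,W)$, the functions $T_a/N$ are uniformly Lipschitz on $\mathcal V$, and $\partial\Theta/\partial T_a$ is bounded away from zero. Laplace's method gives $[\max T_a-T_a(v_a)]/N=o(1)$. By (4), $e_a=o(1)$.

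*Step 3: adding one unit.* Delete row 1, mark the resulting quantities by $\circ$, and write $w=w_1$ and $h_a^\circ=w\cdot x_a^\circ$. The increment $\Delta T_a=T_a-T_a^\circ$ satisfies

$$\Psi_{v_a}(\xi_1,h^\circ_a)\le\Delta T_a\le C-1_{\{\xi_1>0\}}\frac{(\xi_1-\xi^0-h_a^\circ)^2}{2(\sigma_\delta^2+\sigma^2|w|^2)} . \tag{12}$$

The lower bound uses the trial point $x_a^\circ$, and the upper bound uses strong concavity.

Given all other variables, $(\xi_1,w)$ has density proportional to $e^{\Theta(T)-\Theta(T^\circ)}$ with respect to $\omega$ times the Gaussian law. The exponent lies between $\min_a\Delta T_a$ and $\max_a\Delta T_a$. So (12) bounds the normalization from below and supplies an integrable envelope.

This has two consequences. Events for $w$ of vanishing Gaussian probability have vanishing conditional probability. Also, $\xi_1$, $h^\circ$, $w\cdot f$ and $|w|$ have bounded conditional moments of all orders.

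Drop the index $a$ for the moment. Let $x(\rho)$ maximize $\mathcal T^\circ+\rho\,w\cdot x$, with maximum $\Lambda(\rho)$. Let $H(\rho)=\sigma^{-2}I+W^{\circ T}D(\rho)W^\circ$ be minus the Hessian at that point. Then

$$\Lambda'=w\cdot x(\rho),\qquad\Lambda''=w\cdot H(\rho)^{-1}w,\qquad|x(\rho)-x^\circ|\le\sigma^2|\rho||w| .$$

Since $D$ is Lipschitz, the diagonal of $D(\rho)-D(0)$ has Euclidean norm at most $C|\rho||w|$. The resolvent identity gives

$$|\Lambda''(\rho)-\Lambda''(0)|\le C|\rho||w|^2\,\|W^\circ H(0)^{-1}w\|_\infty .$$

For Gaussian $w$, the entries of the last vector have variance $O(1/N)$, and $\Lambda''(0)$ concentrates at $\chi^\circ=N^{-1}\operatorname{tr}H(0)^{-1}$. Thus $\Lambda''(\rho)=\chi^\circ+o(1)$, uniformly for bounded $\rho$.

The maximizer of the full problem is $x(u_1)$. Concavity of $\Psi_v$ gives $|u_1|\le|\partial_y\Psi_v(\xi_1,h^\circ)|$, so $u_1$ also has bounded moments. Integrating $\Lambda''$, we obtain

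$$y_1=h^\circ+\chi^\circ u_1+o(1),\qquad\Delta T=\Psi_v(\xi_1,y_1)-\tfrac12\chi^\circ u_1^2+o(1). \tag{13}$$

*Step 4: the susceptibility equals $v$.* Let $H=H(u_1)+D_1ww^T$ be minus the full Hessian, and $\chi=N^{-1}\operatorname{tr}H^{-1}$. The bound on $D(\rho)-D(0)$ gives $\chi=\chi^\circ+o(1)$. By the Sherman–Morrison formula,

$$D_1\,w\cdot H^{-1}w=\frac{\chi D_1}{1+\chi D_1}+o(1),$$

and the left side lies in $[0,1]$. The rows are exchangeable, so $\operatorname{tr}(H^{-1}H)=N$ becomes

$$1-\frac\chi{\sigma^2}-\frac1N\sum_i\frac{\chi D_i}{1+\chi D_i}=o(1).$$

By Step 2, $v$ satisfies the same equation. The left side decreases in $\chi$ with slope at most $-\sigma^{-2}$, so $\chi=v+o(1)$. Equation (13) now reads $h_{1a}=h_a^\circ+o(1)$ and $\Delta T_a=\ell_{v_a}(\xi_1,h_a^\circ)+o(1)$.

*Step 5: empirical averages.* We have $\Theta(T)-\Theta(T^\circ)=\sum_at_a^\circ\Delta T_a+o(1)$. Extend $\nu$ to a law of $(\xi,h,X)$ by taking $(h,X)$, before tilting, to be Gaussian with the block covariance of Sec. IV A. By Step 4 and the envelope (12), the conditional law of $(\xi_1,h_1,w\cdot f)$ is asymptotically this $\nu$, with parameters $(t^\circ,v,x^{\circ T}x^\circ/N,x^{\circ T}f/N)$.

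For a bounded Lipschitz function $\psi$, possibly depending on $v$, let

$$\mathcal D=\frac1M\sum_i\psi(\xi_i,h_i,w_i\cdot f)-\mathbb E_\nu\psi ,$$

where $\nu$ has the parameters of the full system. Deleting a row changes $T$, and the vectors $x$ and $y$ in Euclidean norm, by amounts bounded in probability. So $\mathcal D=\mathcal D^\circ+o(1)$. Writing $\psi_1$ for the first term of the sum and using exchangeability,

$$\mathbb E_\mu\mathcal D^2=\mathbb E_\mu\big[(\psi_1-\mathbb E_{\nu^\circ}\psi)\,\mathcal D^\circ\big]+o(1)\to0,$$

because $\mathcal D^\circ$ is fixed by the conditioning. The moment bounds of Step 3 extend this law of large numbers to continuous $\psi$ of quadratic growth.

*Step 6: the equations.* Along a subsequence, $(t,v,x^Tx/N,x^Tf/N)$ converges in law. Choose a point $(t,v,q,B)$ in the support of the limit. At this point, Steps 2 and 5 give the first equation in (9) and $t_a\propto e^{-LF_a}$.

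Gaussian integration by parts gives $r\mathbb E_\nu uX^T=(\hat qt-\kappa)B$ and $r\mathbb E_\nu uh^T=(\hat qt-\kappa)q$. Multiplying $u^TW=(x-f)^T/\sigma^2$ by $f/N$ and by $x/N$, we find

$$(\hat qt-\kappa)B=\frac{B-\Gamma}{\sigma^2},\qquad(\hat qt-\kappa)q+\hat qv=\frac{q-B^T}{\sigma^2}.$$

These are the other two equations in (9). Every neighbourhood of the chosen point has positive limiting probability, so Step 5 gives $\liminf\mu(\mathcal A_\epsilon)>0$. ∎

### D. Proof of the theorems

Let $\Gamma\succ0$. Apply Lemma 5 along a sequence that realizes $\limsup N^{-1}\ln\mathcal P_N$, and let $G_L$ be the value of the resulting solution.

In (11) we may restrict the integral to $\mathcal A_\epsilon$ at the cost of a constant factor. We then bound $\Theta$ by $\sum_at_aT_a$ and apply Lemma 4. Also, $t_a\propto e^{-LF_a}$ implies $\sum_at_aF_a-\min_aF_a\le1/L$. Together with (10), this gives

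$$G_L-\frac1L\le\liminf\frac1N\ln\mathcal P_N\le\limsup\frac1N\ln\mathcal P_N\le G_L+\frac{\ln2}L .$$

So the limit exists. As $L\to\infty$ the solutions stay bounded. A subsequence converges to a solution with $G=-\mathcal E(\Gamma)$ and $\sum_at_aF_a=\min_aF_a$.

Suppose this solution has $t=(1,0)$. Then $\mathcal Z=1$, and the Fisher information identity gives $\hat q_{11}=\kappa_1$. The first row of $A$ is therefore $(\sigma^{-2},0)$, and $\det(Av)=v_1/\sigma^2$. Equations (9) give $B_{11}=\Gamma_{11}$ and $q_{11}=\Gamma_{11}+\sigma^2-v_1$. Hence $G=0$, contradicting Lemma 1(b). The case $t=(0,1)$ is symmetric.

Thus $0<t_1<1$, which forces $F_1=F_2$. By (10), no other solution with $F_1=F_2$ has a larger $G$. Lemma 1(a) makes the convergence uniform and extends it to singular $\Gamma$. This proves Theorem 1.

For given $\vartheta,\vartheta'$, the matrix $\Gamma$ is an average of $N$ bounded i.i.d. matrices $\varphi\varphi^T$. Cramér's theorem and Varadhan's lemma give

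$$-\lim\frac1N\ln\langle\mathcal P_N\rangle=\inf_\Gamma\big[\mathcal E(\Gamma)+\mathcal I_{\vartheta\vartheta'}(\Gamma)\big].$$

By Lemma 1(a) this convergence is uniform in the angles. Lemma 1(c) then proves Theorem 2. ∎

## V. Results in limit cases

At the input stage, two patterns are confused with exponent $\Delta^2/8\sigma^2$. This depends only on their distance and grows without bound. The output behaves differently.

**Proposition.** (a) If $\xi^0\le0$ and $\Gamma_{12}\ge0$, then $\mathcal E(\Gamma)\le r\ln4$.

(b) Let $\Gamma\succ0$ and $\cos\beta=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}}$, with $0<\beta<\pi$. For every threshold and all noise levels,

$$\lim_{\gamma\to\infty}\mathcal E(\gamma^2\Gamma)=r\ln\frac{2\pi}{\pi-\beta}.$$

*Proof.* Present the two stimuli with the same noise $(\zeta,\delta)$. Then $\mathcal P_N$ is at least the probability that all outputs are silent for both. Given $\zeta$, the units are independent. Hence

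$$\mathcal E(\Gamma)\le-r\ln\Pr(\xi^0+X_1\le0,\ \xi^0+X_2\le0),$$

where $X$ is centred Gaussian with covariances $\Gamma_{ab}+\sigma^2+\sigma_\delta^2$. Under the hypotheses of (a) this probability is at least $1/4$. With $\gamma^2\Gamma$ in place of $\Gamma$ it tends to $(\pi-\beta)/2\pi$, which gives the upper bound in (b).

For the lower bound, decode by choosing the nearer of the two templates $[\xi^0+Wf_a]^+$. Rectification is 1-Lipschitz, so an error requires the templates to lie within $2|W\zeta+\delta|$ of each other. The event $|W\zeta+\delta|^2>bN$ has an exponent that diverges as $b\to\infty$.

The probability that the squared distance between the templates is at most $4bN$ is bounded by $e^{4\tau bN}(\mathbb Ee^{-\tau d^2})^M$. Here $\tau>0$, and $d$ is the difference between the templates in one unit. By dominated convergence, $\mathbb Ee^{-\tau d^2}\to(\pi-\beta)/2\pi$ as $\gamma\to\infty$. Now let $\tau\to0$, and then $b\to\infty$. ∎

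Equations (9) can also be compared with a case solvable by elementary means. This case lies outside our hypotheses and serves only as a check. Take linear outputs, $\sigma_\delta=0$, $\sigma=1$, $r<1$ and $\Gamma_{11}=\Gamma_{22}$.

The symmetric solution has $t_a=1/2$ and $v_a=1-r$. Write the eigenvalue of $A$ on the vector $(1,-1)$ as $1/(1-b)$. The equations then reduce to

$$\frac{\Delta^2}4=\frac rb-\frac{1-r}{1-b},\qquad-G=\frac{\Delta^2b}8+\frac r2\ln\frac rb+\frac{1-r}2\ln\frac{1-r}{1-b}.$$

In a direct calculation, the fraction $b$ of $|f_1-f_2|^2$ that lies in the row space of $W$ follows a $\mathrm{Beta}(M/2,(N-M)/2)$ law. Given $b$, the error exponent is $\Delta^2b/8$. Laplace's method yields the same two expressions.

## VI. Discussion

We have determined how the information about discrete correlates reaches its ceiling after crossing a layer of random synapses. The calculation in [1] required large noise and assumed replica symmetry. Theorems 1 and 2 hold at every positive noise level and need no such assumption. They also extend the exponential law of [5] to outputs whose noise is correlated through shared inputs.

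For independent cells, the exponent is obtained from the one-cell integral $\int p_1^{t_1}p_2^{t_2}$. The same integral appears here as $\mathcal Z$, but with self-consistent fields and variances, and with an additional determinant. We have not assumed that Chernoff's bound remains tight for correlated outputs. The constraint $F_1=F_2$ takes the place of that assumption, and if several solutions coexist, the one with the largest $G$ is selected.

In the linear regime, the information loss was found in [1] to depend mainly on the threshold and the noise. Near saturation, the geometry of the code matters as well. By the Proposition, two pairs of strong stimuli that are equally discriminable in input have different exponents in output if their angles $\beta$ differ. No stimulus-independent rescaling of $\sigma$ can reproduce this. With nonnegative mean rates and $\xi^0\le0$, each output unit contributes at most $\ln4$ to the exponent, however strong the signal.

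The exponent refers to the information averaged over the disorder, which is the quantity defined in [1]. This average can be dominated by rare networks. Markov's inequality shows that a typical network saturates at least as fast, but we have not determined its exact rate. The proof also uses full connectivity and Gaussian input noise, and it does not address the unbounded information about the angle. Diluted connections, a threshold in the input units and learned weights remain to be treated at this level of precision.
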